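\documentclass[11pt]{article}
\usepackage{a4wide,lmodern,amsmath,amsthm,amssymb,natbib,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\OP}{\mathcal O_P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the convergence rates\\ for quantiles of L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized quantiles of a L\'evy measure are the jump sizes that are exceeded with a prescribed intensity. \citet{T15} derived convergence rates for their spectral estimators, based on low-frequency observations or on option prices. We give a short proof which rests on second moment bounds, Plancherel's identity and Taylor's formula. In the mildly ill-posed case we obtain the rates as stated there, under weaker assumptions. In the severely ill-posed case the original statement has to be amended by a tie-breaking rule and by a condition that keeps the quantiles from approaching zero too fast. Two examples show that neither can be omitted.
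\end{abstract}

\section{Introduction}

In a model driven by a L\'evy process, the size of rare shocks is summarized by the quantiles of the jump measure: jumps of size at least $q_\tau^+$ arrive at rate $\tau$, and so do jumps of size at most $-q_\tau^-$. We consider their estimation in two observation schemes. In the first, the process is recorded at times $\Delta,\dots,n\Delta$ with $\Delta$ fixed. In the second, it drives the price of an asset, and noisy option prices are available. Neither scheme reveals individual jumps, and both lead to nonlinear inverse problems.

The spectral approach to these problems goes back to \citet{BR06} and \citet{NeR09}. \citet{NR12} proved a Donsker theorem for the distribution function of the jump measure, and \citet{NRST16} treated high-frequency data. Building on the analysis of quantile deconvolution by \citet{DRT16}, \citet{T15} obtained convergence rates for the generalized quantiles. His main theorem, for discrete observations, is the subject of this note. Its proof linearizes the second derivative of the empirical characteristic exponent with the uniform bounds of \citet{KR10}. It then controls the variance with a Fourier multiplier theorem \citep{T14}, and it derives uniform convergence of a density estimator from Bernstein's inequality on a grid. For option prices it relies on Dudley's entropy theorem.

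We analyze the same estimators without these tools. Two integrations by parts turn the stochastic error into an inversion integral of the type of \citet{GP51}, in which the empirical characteristic function is no longer differentiated. Linearization then amounts to $|\log(1+z)-z|\le|z|^2$. Moreover, we compare the contrast at the estimator with the contrast at the true quantile, instead of expanding it. This requires only first moments of the linearized error and of its derivative, and no uniform bound for a density estimator.

Several ingredients come from earlier work. Inversion integrals were used for the deconvolution of distribution functions by \citet{DGJ11}. \citet{G09} and \citet{C18} work with the undifferentiated logarithm of the empirical characteristic function for processes of finite jump activity. Our variance bound uses ideas of \citet{NR12}, namely the bounded density of $yP(\mathrm dy)$, the square integrability of $\psi'$, the factor $(1+iu)^{-1}$ and the series for $1/\phi$ in the compound Poisson case. The weighted integral \eqref{eq:peel} is a variant of the peeling device \citep[Sect.~3.2]{VW96}.

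In the mildly ill-posed case we prove the theorem of \citet{T15} as stated, with two moments in place of more than four. In the severely ill-posed case his statement, read literally, is false (Examples~\ref{ex:tie} and~\ref{ex:small}). We prove it for the largest minimizer of the contrast, under a condition that is void if the quantiles are bounded away from zero. All comparisons refer to the arXiv version of that paper. Its adaptive procedure is not treated here.

Section~\ref{sec:principle} introduces the estimator. Sections~\ref{sec:discrete} and~\ref{sec:options} state the results for the two observation schemes, and Section~\ref{sec:proofs} contains the proofs.

\section{Generalized quantiles and the spectral estimator}\label{sec:principle}

Let $L$ be a L\'evy process with triplet $(\sigma^2,\gamma,\nu)$ and $\int x^2\nu(\mathrm dx)<\infty$. The characteristic function of $L_\Delta$ is $\phi=e^{\Delta\psi}$. With $\F f(u)=\int e^{iux}f(x)\dd x$ we have
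\[
\psi(u)=-\frac{\sigma^2u^2}{2}+i\gamma u+\int(e^{iux}-1-iux)\,\nu(\mathrm dx),\qquad -\psi''=\F\mu,\qquad \mu:=\sigma^2\delta_0+x^2\nu .
\]
For $t\ne0$ put $g_t(x):=x^{-2}\ind_{\{x/t\ge1\}}$ and $N(t):=\int g_t\dd\mu$. Thus $N(t)$ equals $\nu([t,\infty))$ for $t>0$ and $\nu((-\infty,t])$ for $t<0$. Given $\tau>0$, the generalized quantiles $q_\tau^\pm>0$ solve $N(\pm q_\tau^\pm)=\tau$.

Let $K$ be a continuous, integrable, real kernel of order $p\in\mathbb N$, that is,
\[
\int K=1,\qquad \int x^lK(x)\dd x=0\quad(1\le l\le p),\qquad x^{p+1}K\in L^1(\R),\qquad \operatorname{supp}\F K\subset[-1,1].
\]
Write $k:=\F K$, $K_h:=h^{-1}K(\cdot/h)$ and $\Gamma_t(u):=\F g_t(-u)$. Any estimator $\hat\psi_n''$ of $\psi''$ yields
\begin{equation}\label{eq:Nhat}
\hat N_h(t):=-\frac1{2\pi}\int\hat\psi_n''(u)\,k(hu)\,\Gamma_t(u)\dd u .
\end{equation}
With $\psi''$ in place of $\hat\psi_n''$, this formula gives
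\begin{equation}\label{eq:Nh}
N_h(t):=\int g_t(x)\,(K_h*\mu)(x)\dd x=\iint K(z)\,g_t(x+hz)\dd z\,\mu(\mathrm dx).
\end{equation}
For a threshold $\eta_n>0$, the quantile estimator $\hat q_{\tau,h}^\pm$ is a minimizer of
\begin{equation}\label{eq:contrast}
t\mapsto|\hat N_h(\pm t)-\tau|,\qquad t\in[\eta_n,\infty).
\end{equation}
We will see that the minimizers form a nonempty compact set with probability tending to one. Otherwise the estimator is defined arbitrarily.

\section{Discretely observed processes}\label{sec:discrete}

Fix $\Delta>0$. The increments $Y_l=L_{l\Delta}-L_{(l-1)\Delta}$, $l=1,\dots,n$, have the empirical characteristic function $\phi_n(u)=n^{-1}\sum_le^{iuY_l}$, and we use
\[
\hat\psi_n'':=\frac{\phi_n''\phi_n-(\phi_n')^2}{\Delta\phi_n^2}\,\ind_{\{|\phi_n|\ge(n\Delta)^{-1/2}\}} .
\]

For $s>0$ the norm of the H\"older space $C^s$ controls the derivatives up to order $\lceil s\rceil-1$ and the H\"older seminorm of order $s+1-\lceil s\rceil$ of the last one. Fix $\tau,s,\zeta,\alpha,r,R>0$, $\beta\in(0,2]$ and $s'\in(-1,0]$. Throughout we assume
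\[
p\ge s+1\qquad\text{and}\qquad\eta_n^{-1}\lesssim\log n .
\]
Let $\mathcal C$ be the set of triplets such that $\int_{|x|>1}x^2\nu(\mathrm dx)\le R$, the quantiles exist and exceed $\eta_n$, and on each interval $(\pm q_\tau^\pm-\zeta,\pm q_\tau^\pm+\zeta)$ the measure $\nu$ has a density with $C^s$-norm at most $R$ and $\nu(\pm q_\tau^\pm)\ge1/R$. Define
\begin{align*}
\mathcal D:=\big\{(0,\gamma,\nu)\in\mathcal C:\ &|\phi(u)|^{-1}\le R(1+|u|)^{\Delta\alpha},\ \ |x|\,\nu(\mathrm dx)\le R\dd x\big\},\\
\mathcal E:=\big\{(\sigma^2,\gamma,\nu)\in\mathcal C:\ &|\phi(u)|^{-1}\le Re^{r\Delta|u|^\beta},\\
&|N(\pm x)-N(\pm y)|\le R|x-y|^{1+s'}\text{ for }x,y>\eta_n\big\}.
\end{align*}
For every $m\ge2$ these sets contain the classes $\tilde{\mathcal D}_\tau^{s,s'}(\alpha,m,\zeta,\eta_n,R)$ and $\tilde{\mathcal E}_\tau^{s,s'}(\beta,m,\zeta,\eta_n,r,R)$ of \citet{T15}. We distinguish two cases, with bandwidth $h$ and rate $r_n$ as follows.
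\begin{enumerate}
\item[(i)] \emph{Mildly ill-posed case.} The class is $\mathcal D$, $h:=(n\Delta)^{-1/(2s+(2\Delta\alpha\vee1)+1)}$ and
\[
r_n:=\begin{cases}(n\Delta)^{-(s+1)/(2s+2\Delta\alpha+1)},&\Delta\alpha>1/2,\\
(n\Delta)^{-1/2}(\log n\Delta)^{1/2},&\Delta\alpha=1/2,\\
(n\Delta)^{-1/2},&\Delta\alpha<1/2.\end{cases}
\]
\item[(ii)] \emph{Severely ill-posed case.} For any $\delta\in(0,1)$,
\[
h:=\Big(\frac{\delta\log n\Delta}{2r\Delta}\Big)^{-1/\beta},\qquad r_n:=\Big(\frac{\log n\Delta}{\Delta}\Big)^{-(s+1)/\beta}.
\]
The class is the set $\mathcal E_0$ of all triplets in $\mathcal E$ with
\begin{equation}\label{eq:Lambda}
\Lambda(q_\tau^\pm)\le R,\qquad\text{where}\quad\Lambda(t):=h\,(t^{-2}+\sigma^2t^{-s-4}).
\end{equation}
\end{enumerate}
The variance $\sigma^2$ is uniformly bounded on $\mathcal E$, see \eqref{eq:mass}, and it vanishes if $\beta<2$. For large $n$, condition \eqref{eq:Lambda} therefore holds automatically if the quantiles are bounded away from zero. It holds on all of $\mathcal E$ if the threshold is fixed or if $\beta<1/2$.

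All stochastic Landau symbols are uniform over the class. Thus $X_n=\OP(r_n)$ means that $\lim_{M\to\infty}\limsup_n\sup P(|X_n|>Mr_n)=0$, where the supremum runs over the class. The main step is the following bound, which we state for the positive half-line.

\begin{prop}\label{prop:key}
Let $q:=q_\tau^+$ and $d:=(q\wedge\zeta)/2$. Put $J_n:=[\eta_n,\infty)$ in case (i) and $J_n:=[\eta_n\vee(q-d),\infty)$ in case (ii). There are nonnegative random variables $A_n=\OP(r_n)$ and $B_n=o_P(1)$ such that, with probability tending to one,
\begin{equation}\label{eq:key}
|\hat N_h(t)-N(t)|\le A_n+B_n\,(|t-q|\wedge1)\qquad\text{for all }t\in J_n .
\end{equation}
\end{prop}

Since $|N(t)-\tau|$ grows linearly as $t$ leaves $q$, the second term can be absorbed. This gives the main result.

\begin{theorem}\label{thm:main}
As $n\to\infty$ we have $|\hat q_{\tau,h}^\pm-q_\tau^\pm|=\OP(r_n)$
\begin{enumerate}
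\item[(i)] uniformly over $\mathcal D$, for every minimizer of \eqref{eq:contrast};
\item[(ii)] uniformly over $\mathcal E_0$, for the largest minimizer of \eqref{eq:contrast}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:all}
Part (ii) holds for every minimizer if $h=o(\eta_n^3)$, $\Lambda(\eta_n)\le R$ and the H\"older condition in $\mathcal E$ extends to $x,y>\eta_n/2$. The first two requirements follow from the condition $(\log n)^4h^{1+s'}\to0$ in the consistency lemma of \citet{T15}, which amounts to $\beta<(1+s')/4$.
\end{remark}

\citet{T15} states part (ii) for $\delta<2/3$, without \eqref{eq:Lambda} and without specifying the minimizer. The next two examples show that both amendments are needed. In both, $K$ is symmetric with $K(0)>0$, and the triplets belong to his class $\tilde{\mathcal E}_\tau^{s,s'}$ if $R$ is large enough.

\begin{example}\label{ex:tie}
Let $\beta$ be arbitrary, $\eta_n=\zeta=1/4$, $\sigma=0$ and $\nu=4\tau\,\mathcal N(0,1)+M\delta_{1/4}$, so that $q_\tau^\pm=0.67\ldots$. For a suitable $M$, the smallest minimizer $\hat q_{\tau,h}^+$ is below $1/2$ with probability tending to one.
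\end{example}

\begin{example}\label{ex:small}
Let $\beta=2$, $r=1/2$, $\eta_n=1/\log n$, $\sigma^2=1$ and $\nu=c_n\mathcal N(0,1)$, where $c_n\to2\tau$ is chosen such that $q_\tau^\pm=2\eta_n$. With probability tending to one, every minimizer has an error of order at least $h$, whereas $r_n\asymp h^{s+1}$.
\end{example}

\section{Option prices}\label{sec:options}

Suppose that $e^{L}$ is a martingale which models the discounted price of an asset. Call and put prices of maturity $T$ determine the characteristic function $\phi$ of $L_T$. In the white noise model of \citet[Sect.~4]{T15}, with noise level $n^{-1/2}\varrho$ and a two-sided Brownian motion $W$, they lead to the estimator
\begin{equation}\label{eq:noise}
\phi_n:=\phi+\Phi_n,\qquad\Phi_n(u):=-n^{-1/2}u(u+i)\int e^{iux-x}\varrho(x)\dd W(x).
\end{equation}
We assume that $e^{-x}\varrho$ is bounded and that $\int(1+|x|)^me^{-2x}\varrho^2(x)\dd x<\infty$ for some $m>4$. By Kolmogorov's criterion the Gaussian process $\Phi_n$ then has a twice continuously differentiable version. Let $\tilde q_{\tau,h}^\pm$ be defined by \eqref{eq:Nhat} and \eqref{eq:contrast} with $\hat\psi_n'':=T^{-1}(\phi_n'/\phi_n)'$, provided that $\phi_n$ has no zero in $[-1/h,1/h]$. The classes are those of Section~\ref{sec:discrete} with $\Delta=T$, restricted by the martingale condition.

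\begin{theorem}\label{thm:options}
As $n\to\infty$ the following hold.
\begin{enumerate}
\item[(i)] For $h=n^{-1/(2s+2T\alpha+5)}$ and every minimizer, $|\tilde q_{\tau,h}^\pm-q_\tau^\pm|=\OP(n^{-(s+1)/(2s+2T\alpha+5)})$ uniformly over $\mathcal D$.
\item[(ii)] For $h=(\frac{\delta\log n}{2rT})^{-1/\beta}$ with $\delta\in(0,1)$ and the largest minimizer, $|\tilde q_{\tau,h}^\pm-q_\tau^\pm|=\OP((\log n)^{-(s+1)/\beta})$ uniformly over $\mathcal E_0$.
\end{enumerate}
\end{theorem}

The bandwidth of \citet{T15} in (ii) corresponds to $\delta=T/2$, or to $\delta=1/2$ if $T$ is absorbed into $r$ as in his proof.

\section{Proofs}\label{sec:proofs}

\subsection{Error analysis for discrete observations}

By reflection it suffices to consider $q=q_\tau^+$ and $t>0$. Inequalities with $\lesssim$ hold for large $n$, uniformly over the class. We write $I_h:=[-1/h,1/h]$ and $a:=\Delta\alpha$. In case (ii) we have $r_n\asymp h^{s+1}$. In case (i) we put $v_j:=\|(1+|u|)^{a-j}\|_{L^2(I_h)}$, and the choice of $h$ gives
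\begin{equation}\label{eq:rates}
n^{-1/2}h^{-a}\lesssim h^{s+1/2},\qquad n^{-1/2}v_0\lesssim h^s,\qquad h^{s+1}+n^{-1/2}\lesssim n^{-1/2}v_1\asymp r_n .
\end{equation}
Since $1-\cos x\ge x^2/3$ for $|x|\le1$, in both cases
\begin{equation}\label{eq:mass}
\mu(\R)\le-3\Delta^{-1}\log|\phi(1)|+R\lesssim1 .
\end{equation}

\subsubsection{Linearization}

The stochastic error will be expressed through
\[
\eps_n:=\frac{\phi_n}{\phi}-1,\qquad W_j:=\int_{I_h}\frac{|\eps_n(u)|^j}{|u|}\dd u,\qquad
\ell_n(t):=\frac1{2\pi\Delta}\int\eps_n(u)\,k(hu)\,\frac{e^{-iut}}{iu}\dd u .
\]
Clearly $\|\ell_n\|_\infty\lesssim W_1$. A shift of the observations multiplies $\phi_n$ and $\phi$ by the same factor. Hence $\eps_n$ does not depend on the drift, cf.\ \citet{NRST16}, and we may choose the drift as convenient.

\begin{lemma}\label{lem:moments}
The probability of $\Omega_n:=\{\sup_{I_h}|\eps_n|\le1/2\}$ tends to one. For $j=1,2$ we have $\E W_j\lesssim h^{j(s+1/2)}$ in case (i). In case (ii), on all of $\mathcal E$, we have $\E W_j\lesssim n^{-c}$ for some $c>0$.
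\end{lemma}

\begin{proof}
Center the observations, so that $\E Y_1^2=\Delta\mu(\R)\lesssim1$. Then $\Phi_n:=\phi_n-\phi$ satisfies
\begin{equation}\label{eq:second}
\E|\Phi_n(u)|^2\lesssim n^{-1}(u^2\wedge1),\qquad\E|\Phi_n'(u)|^2\lesssim n^{-1}.
\end{equation}
As $\Phi_n(0)=0$, we have $\sup_{I_h}|\Phi_n|^2\le\int_{I_h}(|\Phi_n|^2+|\Phi_n'|^2)$. With $\omega:=\sup_{I_h}|\phi|^{-1}$ it follows that
\[
\E\sup_{I_h}|\eps_n|^2\lesssim\frac{\omega^2}{nh},\qquad \E W_j\lesssim n^{-j/2}\int_{I_h}\frac{|\phi(u)|^{-j}}{1+|u|}\dd u .
\]
In case (i) these bounds are at most of the orders $h^{2s}$ and $h^{j(s+1/2)}$, by \eqref{eq:rates}. In case (ii) they decay polynomially in $n$, because $\omega\le R(n\Delta)^{\delta/2}$.
\end{proof}

\begin{lemma}\label{lem:linear}
On $\Omega_n$ we have for all $t>0$
\[
|\hat N_h(t)-N_h(t)-\ell_n(t)|\lesssim W_2+\Big(\frac ht+\frac{h^2}{t^2}\Big)W_1 .
\]
\end{lemma}

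\begin{proof}
On $\Omega_n$ we have $|\phi_n|\ge1/(2\omega)$ on $I_h$. Since $\omega^2/n\to0$, the indicator in $\hat\psi_n''$ equals one there. Hence $\hat\psi_n''-\psi''=Z''$ on $I_h$, where $Z:=\Delta^{-1}\log(1+\eps_n)$ is twice continuously differentiable and $Z(0)=0$.

For $u>0$ we have $\Gamma_t(u)=u\int_{tu}^\infty y^{-2}e^{-iy}\dd y$, and $\Gamma_t(-u)=\overline{\Gamma_t(u)}$. Differentiation gives, for $u\ne0$,
\[
u\,\Gamma_t'(u)=\Gamma_t(u)-\frac{e^{-iut}}t,\qquad\Gamma_t''(u)=-\frac{e^{-iut}}{iu}.
\]
As $|\Gamma_t|\le\Gamma_t(0)=1/t$, we see that $|u\Gamma_t'(u)|\le2/t$ and that $u\Gamma_t'(u)\to0$ as $u\to0$. An integration by parts in the definition of $\Gamma_t$ shows $|u\Gamma_t(u)|\le2/t^2$. Therefore $w(u):=k(hu)\Gamma_t(u)$ satisfies
\[
\Big|w''(u)+k(hu)\frac{e^{-iut}}{iu}\Big|=|2hk'(hu)\Gamma_t'(u)+h^2k''(hu)\Gamma_t(u)|\lesssim\Big(\frac ht+\frac{h^2}{t^2}\Big)\frac1{|u|}.
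\]
Now integrate by parts twice on each half of $I_h$. At $\pm1/h$ both $w$ and $w'$ vanish. At zero the terms $Z'w$ cancel by continuity, and $Zw'=(Z/u)(uw')\to0$. Thus
\[
\hat N_h(t)-N_h(t)=-\frac1{2\pi}\int_{I_h}Z''w=-\frac1{2\pi}\int_{I_h}Zw''.
\]
The claim follows from $|\Delta Z|\le2|\eps_n|$ and $|\Delta Z-\eps_n|\le|\eps_n|^2$.
\end{proof}

\subsubsection{The linear term}

In case (ii) the bound $\|\ell_n\|_\infty\lesssim W_1$ is all we need. Case (i) requires one variance computation.

\begin{lemma}\label{lem:variance}
In case (i) we have $\E|\ell_n(q)|\lesssim r_n$, and $\E|\ell_n'(t)|\lesssim(1+t^{-1})h^s$ for all $t>0$.
\end{lemma}

\begin{proof}
Choose the drift such that $\psi(u)=\int(e^{iux}-1)\nu(\mathrm dx)$. The density of $x\nu$ is bounded by $R$ and has $L^1$-norm at most $3R$. Hence $\psi'=i\F[x\nu]$ satisfies $\|\psi'\|_{L^2}\lesssim1$. For the law $P_\Delta$ of $Y_1$, the identity $\phi'=\Delta\psi'\phi$ reads $yP_\Delta=\Delta(x\nu)*P_\Delta$. So $|y|P_\Delta(\mathrm dy)\le\Delta R\dd y$.

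For $j=0,1$ put
\[
f_j(u):=\frac{k(hu)}{(1+iu)^j\phi(u)},\qquad M_j(t):=\int(\phi_n-\phi)(u)f_j(u)e^{-iut}\dd u .
\]
Then $\|f_j\|_{L^2}\lesssim v_j$, and on $I_h$
\[
|f_j'(u)|\lesssim(1+|u|)^{a-j}\big(h+(1+|u|)^{-1}+|\psi'(u)|\big).
\]
The last factor is bounded in $L^2(I_h)$, so the Cauchy--Schwarz inequality gives $|y\F f_j(y)|\le\|f_j'\|_{L^1}\lesssim v_j$. Now $M_j(t)$ is the centered empirical mean of the variables $\F f_j(Y_l-t)$. Distinguishing $|Y_1|\ge t/2$ from $|Y_1|<t/2$, we obtain
\begin{equation}\label{eq:var}
n\,\E|M_j(t)|^2\le\frac{2\Delta R}{t}\|\F f_j\|_{L^2}^2+\sup_{|y|\ge t/2}|\F f_j(y)|^2\lesssim(1+t^{-2})v_j^2 .
\end{equation}
Since $2\pi\Delta\ell_n'=-M_0$, the second claim follows from \eqref{eq:rates}.

For the first claim we use $\frac1{iu}-\frac1{1+iu}=\frac1{iu(1+iu)}$, \eqref{eq:second} and the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:M1}
\E|2\pi\Delta\ell_n(q)-M_1(q)|\lesssim n^{-1/2}\int_{I_h}(1+|u|)^{a-2}\dd u\lesssim n^{-1/2}v_1\asymp r_n .
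\end{equation}
If $q>\zeta/2$, then \eqref{eq:var} gives $\E|M_1(q)|\lesssim r_n$. If $q\le\zeta/2$, the density of $\nu$ is bounded by $R$ on $(-\zeta/2,\zeta/2)$, whence $\lambda:=\nu(\R)\lesssim1$. In that case $1/\phi$ is the Fourier transform of the signed measure $Q:=e^{\Delta\lambda}\sum_{l\ge0}(-\Delta\nu)^{*l}/l!$, whose total variation is at most $e^{2\Delta\lambda}$. So $f_1$ is the Fourier transform of $K_h*(e^x\ind_{\{x<0\}})*Q$, and inversion yields $\|\F f_1\|_\infty\le2\pi\|K\|_{L^1}e^{2\Delta\lambda}$. Therefore $\E|M_1(q)|\lesssim n^{-1/2}\lesssim r_n$.
\end{proof}

\subsubsection{The bias}

\begin{lemma}\label{lem:bias}
Let $t>0$.
\begin{enumerate}
\item[(a)] If $|t-q|\le\zeta/2$, then $|N_h(t)-N(t)|\lesssim h^{s+1}(1+\Lambda(t))$.
\item[(b)] If $|N(t-y)-N(t)|\le C_1|y|^\kappa$ for $|y|\le\theta$, where $0<\theta\le t/2$ and $\kappa\in(0,1]$, then $|N_h(t)-N(t)|\lesssim C_1h^\kappa+h/(\theta t^2)$.
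\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use that $K$ reproduces polynomials of degree $\lceil s\rceil+1\le p$ and that $|z|^{s+2}K$ is integrable. Let $0\le\chi\le1$ be a translate of a fixed smooth function, with compact support in $(q-\zeta,q+\zeta)$ and $\chi(x)=1$ for $|x-q|\le3\zeta/4$. By \eqref{eq:Nh} the bias is linear in
\[
\mu=\sigma^2\delta_0+x^2(1-\chi)\nu+x^2\chi\nu .
\]
Since $g_t(y)\le|y|^{s+2}t^{-s-4}$, the first part contributes $\mathcal O(\sigma^2h^{s+2}t^{-s-4})$.

The second part is supported on $\{|x-t|\ge\zeta/4\}$. For such $x$, the function $y\mapsto g_t(x+y)$ is smooth on $|y|\le\zeta/8$ with uniformly bounded derivatives of each order, and it is bounded by $t^{-2}$ everywhere. So it differs from its Taylor polynomial of degree $\lceil s\rceil+1$ at zero by $\mathcal O((1+t^{-2})|y|^{s+2})$, for all $y\in\R$. By \eqref{eq:mass} this part contributes $\mathcal O((1+t^{-2})h^{s+2})$.

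For the third part put $f:=\chi\nu$ and $F(x):=\int_x^\infty f$, which are bounded in $C^s(\R)$ and $C^{s+1}(\R)$, respectively. Its contribution to $N(t)$ is $F(t)$, and its contribution to $N_h(t)$ is
\begin{multline*}
\int K(z)\int_t^\infty\Big(1-\frac{hz}x\Big)^2f(x-hz)\dd x\dd z\\
=\int K(z)F(t-hz)\dd z+2h\int_t^\infty\frac{U_1'(x)}x\dd x+h^2\int_t^\infty\frac{U_2(x)}{x^2}\dd x,
\end{multline*}
where $U_1(x):=\int zK(z)F(x-hz)\dd z$ and $U_2(x):=\int z^2K(z)f(x-hz)\dd z$. By Taylor's formula the first term is $F(t)+\mathcal O(h^{s+1})$, while $\|U_1\|_\infty\lesssim h^{s+1}$ and $\|U_2\|_\infty\lesssim h^s$. After an integration by parts in the second term, the last two terms are $\mathcal O(h^{s+2}/t)$. Adding the three contributions proves (a).

(b) We have $N_h(t)=\int K(z)G(hz)\dd z$ with $G(y):=\int g_t(x+y)\mu(\mathrm dx)$. For $|y|\le\theta$,
\[
|G(y)-N(t-y)|\le\int_{[t-y,\infty)}\Big|\Big(1-\frac y{x+y}\Big)^2-1\Big|\,\nu(\mathrm dx)\le\frac{3|y|}tN(t/2)\lesssim\frac{|y|}{t^3}.
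\]
For $|y|>\theta$ we use that $G(y)$ and $N(t)$ both lie in $[0,\mu(\R)t^{-2}]$. Hence $|G(y)-N(t)|\lesssim C_1|y|^\kappa+|y|/(\theta t^2)$ for all $y$, and it remains to integrate against $|K|$.
\end{proof}

\subsubsection{Proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We have $\Lambda\lesssim1$ on $J_n$. In case (i) this holds because $\sigma=0$ and $h\eta_n^{-2}\to0$. In case (ii) it follows from \eqref{eq:Lambda} and $t\ge q/2$. In particular $h/t\lesssim h^{1/2}$ on $J_n$, and Lemmas~\ref{lem:moments} and~\ref{lem:linear} yield
\[
\sup_{J_n}|\hat N_h-N_h-\ell_n|=\OP(h^{s+1}).
\]
It remains to bound $N_h-N$ and $\ell_n$ in the form \eqref{eq:key}.

For $t\in J_n$ with $|t-q|\le\zeta/2$, the bias is $\mathcal O(h^{s+1})$ by Lemma~\ref{lem:bias}(a). For all other $t\in J_n$ it suffices that the bias is uniformly $o(1)$, and this follows from Lemma~\ref{lem:bias}(b). In case (i) take $\theta=t/2$, $\kappa=1$ and $C_1=2R/t$, which gives $\mathcal O(h(\log n)^3)$. In case (ii) we have $t>q+\zeta/2$, and $\theta=\zeta/4$, $\kappa=1+s'$, $C_1=R$ give $\mathcal O(h^{1+s'})$.

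In case (ii), $\|\ell_n\|_\infty=\OP(h^{s+1})$ by Lemma~\ref{lem:moments}. In case (i), $\|\ell_n\|_\infty=o_P(1)$ takes care of $|t-q|>1$. For $t\in J_n$ with $|t-q|\le1$ we have
\begin{equation}\label{eq:peel}
|\ell_n(t)|\le|\ell_n(q)|+(|t-q|+r_n)V_n,\qquad V_n:=\int_{J_n\cap[q-1,q+1]}\frac{|\ell_n'(x)|}{|x-q|+r_n}\dd x .
\end{equation}
By Lemma~\ref{lem:variance}, $\ell_n(q)=\OP(r_n)$ and $\E V_n\lesssim(1+\eta_n^{-1})h^s\log(1/r_n)\lesssim h^s(\log n)^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By H\"older continuity, the density of $\nu$ is at least $1/(2R)$ on an interval of fixed length centered at $q$. As $N$ is monotone, there is a constant $c>0$ with
\begin{equation}\label{eq:ident}
\operatorname{sign}(q-t)\,(N(t)-\tau)\ge c\,(|t-q|\wedge1),\qquad t>0.
\end{equation}
We work on the event where \eqref{eq:key} holds, $A_n<\tau$ and $B_n\le c/2$. Its probability tends to one. The function $\hat N_h$ is continuous and vanishes at infinity, and $|\hat N_h(q)-\tau|\le A_n<\tau$. So the minimizers form a nonempty compact set. Let $\hat q$ be a minimizer in $J_n$ and $D:=|\hat q-q|\wedge1$. From $|\hat N_h(\hat q)-\tau|\le|\hat N_h(q)-\tau|$ we get
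\[
cD\le|N(\hat q)-\tau|\le|N(\hat q)-\hat N_h(\hat q)|+|\hat N_h(q)-\tau|\le2A_n+\frac c2D .
\]
Thus $D\le4A_n/c$, and $|\hat q-q|=\OP(r_n)$. This completes the proof whenever $J_n=[\eta_n,\infty)$, in particular in case (i).

Otherwise we are in case (ii) and $J_n=[q-d,\infty)$. By \eqref{eq:Lambda} we have $d\gtrsim h^{1/2}$, so $r_n=o(d\wedge1)$. Hence \eqref{eq:key} and \eqref{eq:ident} show that
\[
\hat N_h(q-d)-\tau\ge\frac c2(d\wedge1)-A_n>0
\]
with probability tending to one. Then $\hat N_h$ takes the value $\tau$ in $J_n$, and the largest minimizer lies in $J_n$.
\end{proof}

Under the conditions of Remark~\ref{rem:all}, we have $\Lambda\le R$ on $[\eta_n,\infty)$, and Lemma~\ref{lem:bias}(b) with $\theta=t/4$ bounds the bias there by $\mathcal O(h^{1+s'}+h\eta_n^{-3})=o(1)$. Both proofs then apply with $J_n=[\eta_n,\infty)$, which proves the remark.

\subsubsection{The examples}

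On $\mathcal E$, Lemmas~\ref{lem:moments} and~\ref{lem:linear} give $\sup_{t\ge\eta_n}|\hat N_h-N_h|(t)=o_P(1)$. So it suffices to inspect $N_h$.

In Example~\ref{ex:tie} let $\bar K(v):=\int_v^\infty K$. We have $\bar K(0)=1/2$ and $\int_0^\infty v\bar K(v)\dd v=\frac14\int z^2K(z)\dd z=0$. Hence $\bar K(v)<0$ for some $v>0$, and we take $M:=2\tau/|\bar K(v)|$. For a standard normal variable $\xi$, dominated convergence in \eqref{eq:Nh} yields
\[
N_h(\tfrac14+vh)\to4\tau P(\xi>\tfrac14)-2\tau<0,\qquad N_h(\tfrac12)\to4\tau P(\xi>\tfrac12)>\tau .
\]
With probability tending to one, $\hat N_h$ therefore takes the value $\tau$ in $(1/4,1/2)$.

In Example~\ref{ex:small} we have $h\asymp(\log n)^{-1/2}$, and $x^2\nu$ has a bounded density. By \eqref{eq:Nh} there is some $c>0$ such that, for $t\in[\eta_n,ch]$,
\[
N_h(t)=h^{-2}\int_{t/h}^\infty z^{-2}K(z)\dd z+\mathcal O(t^{-1})\ge\frac{K(0)}{4ht}\ge\frac{K(0)}{4ch^2}\to\infty .
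\]
With probability tending to one, $\hat N_h$ thus exceeds $\tau$ on $[\eta_n,ch]$ and takes the value $\tau$ further to the right. Every minimizer then exceeds $ch$, while $q=2\eta_n=o(h)$.

\subsection{Error analysis for option prices}

\begin{proof}[Proof of Theorem~\ref{thm:options}]
Set $\Delta=T$, and now let $a:=T\alpha+2$. The bandwidth and the rate in (i) again satisfy \eqref{eq:rates}. The observation scheme entered the previous proofs only through \eqref{eq:second} and the bounds for $M_j$.

For the process \eqref{eq:noise}, It\^o's isometry gives \eqref{eq:second} with an additional factor $(1+|u|)^4$. This replaces $|\phi|^{-1}$ by $(1+|u|)^2|\phi|^{-1}$ in the proof of Lemma~\ref{lem:moments} and in \eqref{eq:M1}. The new value of $a$ accounts for this factor in case (i), and it is only logarithmic in $n$ in case (ii). Moreover, by the stochastic Fubini theorem,
\[
M_j(t)=-n^{-1/2}\int\F[u(u+i)f_j](x-t)\,e^{-x}\varrho(x)\dd W(x).
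\]
It\^o's isometry and Plancherel's identity yield, for all $t\in\R$,
\[
n\,\E|M_j(t)|^2\le2\pi\|e^{-x}\varrho\|_\infty^2\|u(u+i)f_j\|_{L^2}^2\lesssim v_j^2 .
\]
So Lemma~\ref{lem:variance} remains valid. These bounds are unaffected by reflection, and the rest of the proof of Theorem~\ref{thm:main} applies without change.
\end{proof}

\end{document}
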